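\documentclass[preprint,aps,prl,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Establishing Higgs Sector CP Violation at Hadron Colliders
without Assuming the MSSM?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three $VH_i$ signals imply CP violation only if the Higgs sector is known to
consist of two doublets, and two of the signals vanish with Higgs alignment.
Both limitations can be lifted by the process $pp\to W^*\to H^\pm H_i$. We give
a necessary and sufficient condition for a set of Drell-Yan Higgs rates to be
reproducible by a CP conserving model with any number of doublets and singlets.
It is strictly stronger than the selection rules for the gauge vertices. The
charged current rates of the MSSM violate it whenever all three $VH_i$ channels
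are present, by a factor approaching two in the alignment limit, and no higher
multiplets without vacuum values can imitate them. For unresolved neutral
states we derive a similar bound, and a charge asymmetry that measures the
product of the three $VVH_i$ couplings and can reach $50\%$ arbitrarily close to
alignment.
\end{abstract}
\maketitle

If further Higgs bosons are found at the LHC or its successor, one of the first
questions will be whether they respect CP. In the minimal supersymmetric
standard model (MSSM) they need not, since squark loops mix the scalars with the
pseudoscalar \cite{PW}. Let $C_i$ be the $VVH_i$ coupling ($V=W,Z$) in Standard
Model (SM) units. With two doublets, $C_1C_2C_3\neq0$ is impossible if CP is
conserved \cite{MP,AA}. Arhrib, Ghosh and Kong \cite{AGK} showed that the three
$VH_i$ cross-sections of the MSSM could all reach about $0.1$~pb at the LHC, and
proposed their joint observation as a signal of CP violation. This signal has
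three limitations. It assumes the model, since a singlet can supply a third
CP-even state. It needs three resolved peaks. And since $\sum_iC_i^2=1$, with
the 125~GeV boson $H_1$ now known to be close to alignment ($C_1^2\simeq1$), two
of the three rates are small.

Tests that do not assume the model have been built from selection rules. One
looks for a set of vertices that admits no assignment of CP parities
\cite{CNP,GGK,FRSS,LSW}. Haber, Keus and Santos \cite{HKS} listed sets that
survive alignment. Each contains a $ZH_iH_j$ vertex, which is hard to isolate in
hadronic pair production because of gluon fusion, and they turned to lepton
colliders. Capucha {\it et al.} \cite{CLMNS} proposed sets for the LHC. These
need $VH_i$ production or vector boson fusion of a new state, and so vanish with
alignment. Sum rules for the sizes of the couplings \cite{sr,BHRS} and the
CP-odd invariants of the mixing matrices \cite{LS} are well known. So are
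resonant scalar-pseudoscalar mixing \cite{res} and the rate asymmetry it induces
in $H^\pm W^\mp$ production \cite{HW}. We are not aware, however, of an answer
to the general question: which sets of measured rates exclude {\it every} CP
conserving Higgs sector?

This letter answers that question for the $VH_i$, $H_iH_j$ and $H^\pm H_i$ rates
of any doublet-singlet sector (Result~1). The answer contains new tests that use
only charged current production, and these remove the model assumption of
Ref.~\cite{AGK} (Result~2). We then drop the need for resolved peaks (Result~3)
and solve the two-doublet case (Result~4). The key process is
$q\bar q'\to W^*\to H^\pm H_i$, studied for the CP conserving MSSM in
Ref.~\cite{CKY}. Two ideas are borrowed from quark flavor physics: inferring a
phase from moduli, and tagging an oscillating state by its partner \cite{BS}.

We use tree-level vertices. The neutral mass matrix is arbitrary, so it may
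include loop-induced mixing, as in Ref.~\cite{AGK}. Resonances are treated in
the pole approximation. The Kobayashi-Maskawa phase and the Yukawa couplings of
the incoming quarks are neglected. Limits from electric dipole moments and
direct searches are not imposed. They restrict which models may be realized, but
not the validity of the tests.

Consider any number of doublets and real singlets $S_k$, with neutral mass
eigenstates $H_i$. In the basis where only $\Phi_0$ has a vacuum value
($v=246$~GeV) and the charged fields are mass eigenstates,
\beq
\Phi_0=\begin{pmatrix}G^+\\
\frac{1}{\sqrt2}\big(v+iG^0+\sum_iC_iH_i\big)\end{pmatrix},
\qquad
\Phi_a=\begin{pmatrix}H_a^+\\
\frac{1}{\sqrt2}\sum_iB_{ai}H_i\end{pmatrix}\quad(a\ge1),
\eeq
and $S_k=\langle S_k\rangle+\sum_iN_{ki}H_i$. Put $B_{0i}=C_i$ and
$J=\im(B^\dagger B)$. The $W^\pm H_a^\mp H_i$ and $ZH_iH_j$ couplings are
$gB_{ai}/2$ and $gJ_{ij}/(2\cos\theta_W)$. The rows $C$, $\re B_a$, $\im B_a$
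and $N_k$ form an orthogonal matrix. Orthonormality of its columns reads
({\it cf.} Ref.~\cite{BHRS})
\beq\label{gram}
B^\dagger B+N^TN=1+iJ .
\eeq
Rates measure only the moduli
\beq
c_i=C_i^2,\qquad w_{ai}=|B_{ai}|^2,\qquad z_{ij}=J_{ij}^2 .
\eeq
It is convenient to normalize the charged current cross-sections to lepton pair
production at the same invariant mass $Q$:
\beq\label{cs}
\frac{d\sigma(H_a^\pm H_i)}{d\sigma(\ell^\pm\nu)}
=\frac{w_{ai}}{4}\,\lambda^{3/2},
\qquad
\frac{d\sigma(W^\pm H_i)}{d\sigma(\ell^\pm\nu)}
=\frac{c_i}{4}\,\lambda^{1/2}\Big(\lambda+\frac{12m_W^2}{Q^2}\Big).
\eeq
Here $\lambda=(1-m^2/Q^2-m'^2/Q^2)^2-4m^2m'^2/Q^4$ for final state masses $m$
and $m'$. Because the light quark current is conserved, these are just ratios of
the decay rates of a virtual spin-one $W$. The parton densities and the QCD
corrections to the Drell-Yan graphs cancel for each charge separately, and gluon
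fusion cannot give these charged pairs.

\medskip
\noindent{\bf Result 1.} {\it Let any of the $c_i$, $w_{ai}$, $z_{ij}$ be
measured for a set $I$ of neutral states and a set $K$ of charged states, all
non-degenerate. The values are reproduced by a CP conserving doublet-singlet
model if and only if there are a splitting of $I$ into two classes $E$ and $O$,
a real matrix $b$ with rows $\{0\}\cup K$ and columns $I$, and a real symmetric
matrix $X$ on $I$, such that

(i) $b_{0i}^2=c_i$, $b_{ai}^2=w_{ai}$ and $X_{ij}^2=z_{ij}$ wherever these are
measured;

(ii) $b_{0i}=0$ for $i\in O$, and $X_{ij}=0$ for $i,j$ in the same class;

(iii) the matrix $1+X-b^Tb$ is positive semidefinite.

\noindent The model can be chosen renormalizable, with the observed masses and
with the vacuum as the global minimum of its potential.}
\medskip

To prove necessity, let CP be conserved. It sends a non-degenerate $H_i$ to
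$p_iH_i$ with $p_i=\pm1$, which defines the even and odd classes $E$ and $O$. It
sends $\Phi_0$ to $\Phi_0^*$ and, after a rephasing, $\Phi_a$ to $\Phi_a^*$ for
$a\in K$. Its action on unobserved states does not matter. Invariance of the
gauge vertices requires $B_{ai}^*=p_iB_{ai}$ and $J_{ij}=-p_ip_jJ_{ij}$. Let
$\eta_i$ be $1$ on $E$ and the imaginary unit on $O$. Then
$b_{ai}=\eta_i^*B_{ai}$ is real, $X_{ij}=i\eta_i\eta_j^*J_{ij}$ is real and
symmetric, and (i) and (ii) hold. In Eq.~(\ref{gram}), the singlets and the
unobserved rows of $B$ contribute a positive semidefinite matrix. Restricting to
$I$ and multiplying the $(i,j)$ entry by $\eta_i\eta_j^*$ preserves positivity,
and turns this matrix into $1+X-b^Tb$. This is (iii).

For sufficiency, write $1+X-b^Tb=b'^Tb'$ with $b'$ real. Append the rows of $b'$
to $b$, obtaining a matrix $\hat b$ with $\hat b^T\hat b=1+X$. Introduce one
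doublet for each row, and set $B_{ai}=\eta_i\hat b_{ai}$. By (ii), the columns
in $E$ are orthonormal directions among the fields $\re\Phi_a^0$. Those in $O$
are orthonormal directions among the $\im\Phi_a^0$ with $a\ge1$. Moreover
$J_{ij}=X_{ij}$ for $i\in E$, $j\in O$, so all the moduli are as required.
Complete each family to an orthonormal basis. Let ${\cal M}^2$ be a positive
definite matrix with these eigenvectors and with the observed squared masses on
$I$. Take a potential of the familiar sum-of-squares form \cite{HHG},
\beq\label{pot}
{\cal V}=\frac12\,\xi^T{\cal M}^2\xi+\sum_{a\ge1}\frac{2m_{H_a^\pm}^2}{v^2}
\Big(|\Phi_0|^2|\Phi_a|^2-|\Phi_0^\dagger\Phi_a|^2\Big),
\eeq
where the real vector $\xi$ has components $\xi_0=(|\Phi_0|^2-v^2/2)/v$ and
$\xi_a+i\xi_a'=2\Phi_0^\dagger\Phi_a/v$. The potential is quartic and
non-negative, and vanishes only for $|\Phi_0|^2=v^2/2$, $\Phi_a=0$. To first
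order about this point the components of $\xi$ are the canonical neutral fields,
so the masses and mixings are the prescribed ones. Under $\Phi\to\Phi^*$ only
the $\xi'_a$ change sign, and ${\cal M}^2$ does not mix them with the others.
Hence CP is conserved, and coupling the fermions to $\Phi_0$ completes the
proof.

Condition (ii) is the familiar set of selection rules. The new information is in
(iii), and it requires a charged Higgs boson. To see this, suppose only $c_i$
and $z_{ij}$ are measured, and that they obey the selection rules for some
splitting. In the true model, CP conserving or not, $1+iJ-CC^T$ is positive
semidefinite, with $C$ taken as a column. Multiply its entries by
$\eta_i\eta_j^*$, take the real part, and set $C_i$ to zero on $O$. Each step
preserves positivity, and the outcome is (iii). Thus no test based on $VH_i$ and
$H_iH_j$ rates alone can improve on the selection rules. In particular, any
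three $VH_i$ rates can be imitated without CP violation. One charged state
changes this. From now on we consider only one, and drop its index.

\medskip
\noindent{\bf Result 2.} {\it Let $c_i$ and $w_i$ be measured for $i\in I$, with
$\sum_Ic_i\le1$. They are reproduced by a CP conserving doublet-singlet model if
and only if there are a splitting with $c_i=0$ on $O$, and signs $\sigma_i$, for
which
\beq\label{lin}
\sum_Ew_i\le\kappa,\qquad \sum_Ow_i\le\kappa,
\eeq
\beq\label{tri}
\Big(\sum_E\sigma_i\sqrt{c_iw_i}\Big)^2\le
\Big(1-\sum_Ec_i\Big)\Big(\kappa-\sum_Ew_i\Big),
\eeq
with $\kappa=1$. If arbitrary further multiplets without vacuum values are
allowed, the conditions remain necessary with $\kappa=\max\,2[T(T+1)-Y^2]$. The
maximum is over the multiplets $(T,Y)$ that have a neutral component,
$T_3+Y=0$.}
\medskip

Let $b_E$ and $b_O$ collect the columns of $b$ in the two classes. The diagonal
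blocks of (iii) give $b_E^Tb_E\le1$ and $b_O^Tb_O\le1$. These also suffice,
since $X$ is unmeasured and can be chosen to cancel the off-diagonal block. They
are equivalent to the $2\times2$ conditions $b_Eb_E^T\le1$ and $b_Ob_O^T\le1$,
which are Eqs.~(\ref{lin}) and (\ref{tri}) with $\kappa=1$.

For general multiplets, let $h$ be the real unit vector in field space along the
doublet vacuum values, and let $e$ be the unit vector of $H^+$. The components
of $h$ and of $u=\sqrt2\,T^-e$ along $H_i$ have squared moduli $c_i$ and $w_i$.
Since $T^+h$ is the charged Goldstone direction, $h\cdot u=0$. For any real
neutral vector $n$ we have $\langle n|T_3|n\rangle=0$, and therefore
\beq
|n\cdot u|^2\le2\,\|T^+n\|^2=2\,\langle n|\vec T^{\,2}-T_3^2|n\rangle
\le\kappa\,|n|^2 .
\eeq
Applying this to the part of $n$ orthogonal to $h$ gives
$(n\cdot h)^2+|n\cdot u|^2/\kappa\le|n|^2$. If CP is conserved, $u$ can be taken
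real on $E$ and imaginary on $O$. Restricting $n$ to either class then gives the
two block conditions with $w_i$ replaced by $w_i/\kappa$. This proves Result~2.

Now let nature be described by the MSSM, or any two-doublet model, with
$C_1C_2C_3\neq0$. The diagonal of Eq.~(\ref{gram}) is the well-known relation
$w_i=1-c_i$. Any CP conserving imitation must put $H_2$ and $H_3$ in $E$.
Therefore
\beq\label{main}
w_2+w_3=1+C_1^2,\qquad\mbox{whereas CP conservation requires}\qquad
w_2+w_3\le1 ,
\eeq
for any number of doublets and singlets. The discrepancy {\it grows} to a factor
of two as alignment is approached. The sizes of $c_2$ and $c_3$ are not needed,
only evidence that both states couple to $VV$, which their decays can supply.
Unknown branching fractions can only lower the observed rates, so they cannot
produce a false violation.

If all six rates are measured, higher multiplets are excluded as well. Since
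$\sum_Ec_i=1$, Eq.~(\ref{tri}) demands for every $\kappa$ that the triangle with
sides $l_i=\sqrt{c_iw_i}$ be flat. But $l_1^2=c_1c_2+c_1c_3$, and cyclically, so
Heron's formula gives for its area
\beq\label{area}
16\,(\mbox{area})^2=2\sum_{i<j}l_i^2l_j^2-\sum_il_i^4
=4c_1c_2c_3\,(c_1+c_2+c_3)=4\,(C_1C_2C_3)^2 .
\eeq
The test thus succeeds at every parameter point where the signal of
Ref.~\cite{AGK} exists. The only assumption left on the scalar content is that
doublets break the electroweak symmetry.

Result~2 also reaches cases in which that signal is absent or inconclusive.
First, three states with $w_i+w_j>1$ for every pair violate Eq.~(\ref{lin}) with
$\kappa=1$, since two of them must share a class. No $VV$ coupling is needed.
For two doublets and a real singlet in exact alignment, the three new states
have $w_i=1-N_i^2$ with $\sum_iN_i^2=1$. The test then succeeds whenever all
three contain some singlet. Second, take three doublets and a $3\times3$ unitary
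matrix $U$ with real first row and nonzero Jarlskog invariant. Let the first
three columns of $B$ be $U$. Let the other two be $iUn$ and $iUn'$, where $n,n'$
are real, orthonormal, and orthogonal to that row. This $B$ satisfies
Eq.~(\ref{gram}), and is realized by Eq.~(\ref{pot}) with a general
${\cal M}^2$. Here $c_4=c_5=0$, and $J$ only connects $\{1,2,3\}$ to $\{4,5\}$,
so every selection rule for the gauge vertices is obeyed. Yet the
$\sqrt{c_iw_i}$ are the sides of a unitarity triangle of $U$, which is not flat,
and Eq.~(\ref{tri}) fails.

We next give up resolved peaks, since the heavy MSSM states are typically close
in mass. Group the neutral states into well separated clusters, within which
splittings and widths are small compared with the mass. A cluster evolves with
${\cal H}=M-i\Gamma/2$, where $M$ and $\Gamma=\sum_f\Gamma^f$ are real and
symmetric by CPT. The partial width matrices $\Gamma^f$ are positive
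semidefinite, and we take $\Gamma$ positive definite. Production with an $H^+$
prepares the vector $u^+=(B_i)$, restricted to the cluster, and production with
an $H^-$ prepares $u^-=(B_i^*)$. For the final state $H^\pm f$, the factor $w_i$
in Eq.~(\ref{cs}) is replaced by the integral over the line shape,
\beq\label{R}
R_f^\pm=\int\!\frac{d\omega}{2\pi}\,
u^{\pm\dagger}(\omega-{\cal H}^\dagger)^{-1}\Gamma^f(\omega-{\cal H})^{-1}u^\pm
={\rm Tr}\,(\Gamma^f\rho^\pm).
\eeq
The second form follows from Parseval's theorem, with
$\rho^\pm=\int_0^\infty dt\,\psi^\pm\psi^{\pm\dagger}$ and
$\psi^\pm=e^{-i{\cal H}t}u^\pm$. Call $f$ even if CP conservation allows only a
CP-even scalar to decay into it. Examples are $H_1H_1$, a sfermion with its own
antiparticle, and $WW$ or $ZZ$ through the tree-level vertex.

\medskip
\noindent{\bf Result 3.} {\it Let $R^\pm_{\rm even}$ be summed over all even
final states and all clusters. In any doublet-singlet model
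$R^\pm_{\rm even}\le2$. If CP is conserved then, however the neutral states
overlap,}
\beq\label{over}
R_f^+=R_{\bar f}^-,\qquad R^\pm_{\rm even}\le1 .
\eeq

For any initial vector, $d|\psi|^2/dt=-\psi^\dagger\Gamma\psi$, so the rates
into all channels add up to $|\psi(0)|^2$. The first bound follows from
$\sum_i|B_i|^2=2$. A conserved CP acts as an orthogonal matrix $P$ that commutes
with ${\cal H}$ and obeys $P^T\Gamma^{\bar f}P=\Gamma^f$. With a suitable phase
of $H^+$ we also have $Pu^+=u^-$. Hence $\rho^-=P\rho^+P^T$, which gives the
equality in Eq.~(\ref{over}). For even $f$ we have $\Gamma^fP=\Gamma^f$, while
$P\,\im u^+=-\im u^+$. Therefore $\Gamma^fe^{-i{\cal H}t}\,\im u^+=0$, and only
$\re u^+$ feeds the even channels. Its squared norm, summed over clusters, is
one. This proves the inequality. An excess in a single unresolved peak can thus
establish CP violation.

To see how far Eq.~(\ref{over}) is violated with two doublets, let $H_2$ and
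$H_3$ form a cluster. Put $s^2=C_2^2+C_3^2$ and define
\beq
H=(C_2H_2+C_3H_3)/s,\qquad A=(C_2H_3-C_3H_2)/s .
\eeq
Choose the phase of $H^+$ so that $B_1$ is real. Orthonormality of $C$, $\re B$
and $\im B$ then gives $\im B=A$ and $\re B=C_1H-sH_1$, after a choice of the
signs of the fields $H^+$ and $H_1$. In the basis $(H,A)$ we have
$u^\pm=(C_1,\pm i)$. Only $H$ couples to $VV$. Only $A$ couples to $ZH_1$,
because $J_{1j}=B_1\im B_j$. We write
\beq
\epsilon=M_{HA}=(m_3-m_2)\frac{C_2C_3}{s^2},\qquad
\delta=M_{HH}-M_{AA},\qquad \gamma=\frac{\Gamma_H+\Gamma_A}{2},
\eeq
where $\Gamma_H$ and $\Gamma_A$ are the diagonal entries of $\Gamma$. Note that
$\delta^2+4\epsilon^2=(m_3-m_2)^2$.

\medskip
\noindent{\bf Result 4.} {\it If $C_1C_2C_3(m_3-m_2)\neq0$, then
$R_f^+\neq R_f^-$ for at least one of $f=VV$ and $f=Z^{(*)}H_1$, whatever other
decays are open. If $H$ and $A$ do not interfere in the partial widths
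($\Gamma^f_{HA}=0$), then}
\beq\label{sol}
R_f^\pm=\frac{\Gamma_H^f}{\Gamma_H}\,(C_1^2+F^\pm)
+\frac{\Gamma_A^f}{\Gamma_A}\,(1-F^\pm),
\qquad
F^\pm=2\epsilon\gamma\,
\frac{\pm C_1\Gamma_H\Gamma_A+\epsilon\,(\Gamma_H-C_1^2\Gamma_A)}
{\Gamma_H\Gamma_A(\gamma^2+\delta^2)+4\epsilon^2\gamma^2}.
\eeq

Integrating $d(\psi\psi^\dagger)/dt$ over time gives
$i[M,\rho]+\frac12\{\Gamma,\rho\}=uu^\dagger$. In components,
\begin{align}
\Gamma_H\rho_{HH}+2\epsilon\,\im\rho_{HA}+\Gamma_{HA}\,\re\rho_{HA}&=C_1^2,
\label{e1}\\
\Gamma_A\rho_{AA}-2\epsilon\,\im\rho_{HA}+\Gamma_{HA}\,\re\rho_{HA}&=1,
\label{e2}\\
(\gamma+i\delta)\rho_{HA}+i\epsilon(\rho_{AA}-\rho_{HH})
+\tfrac12\Gamma_{HA}(\rho_{HH}+\rho_{AA})&=\mp iC_1 .\label{e3}
\end{align}
If neither channel has an asymmetry, $\rho_{HH}$ and $\rho_{AA}$ are the same
for both charges. Let $D=\rho^+_{HA}-\rho^-_{HA}$. Equation~(\ref{e3}) gives
$\im D=-2C_1\gamma/(\gamma^2+\delta^2)$, while the difference of
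Eqs.~(\ref{e1}) and (\ref{e2}) gives $\epsilon\,\im D=0$. Hence
$\epsilon\,C_1=0$, which proves the first claim. For $\Gamma_{HA}=0$, set
$F=-2\epsilon\,\im\rho_{HA}$. Equations~(\ref{e1}) and (\ref{e2}) give
$\rho_{HH}=(C_1^2+F)/\Gamma_H$ and $\rho_{AA}=(1-F)/\Gamma_A$.
Equation~(\ref{e3}) gives
\beq
(\gamma^2+\delta^2)\,F
=2\epsilon\gamma\,\big[\pm C_1-\epsilon\,(\rho_{HH}-\rho_{AA})\big].
\eeq
Solving this linear equation for $F$ yields Eq.~(\ref{sol}).

The two terms of $F^\pm$ are complementary. The first is a charge asymmetry,
largest when the splitting is comparable to the width. The second can produce an
excess, and survives when the splitting is much larger than the width. For
$\Gamma_H=\Gamma_A$, and with $x=(m_3-m_2)/\gamma$, Eq.~(\ref{sol}) gives
\beq\label{asym}
{\cal A}_{VV}\equiv\frac{R^+_{VV}-R^-_{VV}}{R^+_{VV}+R^-_{VV}}
=\frac{2\,C_1C_2C_3}{C_2^2+C_3^2}\;\frac{x}{1+x^2}\;\big[1+{\cal O}(s^2)\big].
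\eeq
The product $C_1C_2C_3$ sought in Ref.~\cite{AGK} appears here in a single
process, divided by the small misalignment. The asymmetry reaches $50\%$ for
$|C_2|=|C_3|$ and $x=1$, however small $s$ is. The number of events is still
proportional to the $VV$ branching fraction.

We illustrate the results with two scenarios. In Scenario~A there are two
doublets with a potential of the form (\ref{pot}), and the fermions couple only
to $\Phi_0$. Take
\beq
m_{H^\pm}=200~{\rm GeV},\quad m_2=190~{\rm GeV},\quad
m_3-m_2=0.1~{\rm GeV},\quad c_2=c_3=5\times10^{-4}.
\eeq
Then $H$ has the SM width scaled by $s^2$, about 1~MeV, almost all of it into
$WW$ and $ZZ$. The decay $A\to Z^*H_1$ carries the same factor $s^2$ but is a
three-body decay, so $\Gamma_A\ll\Gamma_H$. With $\delta=0$ and
$\gamma\ll|\epsilon|$, Eq.~(\ref{sol}) becomes
\beq
R^\pm_{VV}\simeq(1+C_1^2)\,\frac{\Gamma_H^{VV}}{\Gamma_H+\Gamma_A}\simeq2 .
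\eeq
The two peaks are unresolved, and the $VH_2$ and $VH_3$ rates are 2000 times
below SM strength. The $H^\pm VV$ rate is nevertheless twice what any CP
conserving doublet-singlet model allows. Setting $C_3=0$ instead gives
$R^\pm_{VV}\simeq1$, so both bounds of Result~3 are essentially saturated.

Scenario~B is the MSSM with $m_2\simeq m_3=m>2m_t$, heavy superpartners, and $s$
so small that the bosonic decays are negligible. For $s\to0$, a rotation of
$(H,A)$ changes $u^\pm=(1,\pm i)$ only by a phase. We may therefore use
Eq.~(\ref{sol}) with $H$ and $A$ defined as the scalar and the pseudoscalar with
respect to the top quark. They do not interfere in the spin-summed widths, and
\beq
\Gamma_H=\Gamma_0+(1-4m_t^2/m^2)\,\Gamma_t,\qquad
\Gamma_A=\Gamma_0+\Gamma_t ,
\eeq
where $\Gamma_t$ is the $A\to t\bar t$ width and $\Gamma_0$ comes from $b\bar b$
and $\tau^+\tau^-$. At large $\tan\beta$ we have $\Gamma_t\ll\Gamma_0$, and
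$F^\pm\simeq\pm\sin2\theta\;x/(1+x^2)$ with $\sin2\theta=2\epsilon/(m_3-m_2)$.
Hence
\beq\label{tt}
{\cal A}_{t\bar t}\simeq
-\frac{2m_t^2}{m^2-2m_t^2}\,\sin2\theta\,\frac{x}{1+x^2},
\eeq
which contains no factor of $C_2$ or $C_3$. For large stop mixing and large
$\tan\beta$, the leading source of the splitting is the one-loop term
$\frac12\lambda_5(\Phi_d^\dagger\Phi_u)^2+{\rm h.c.}$, with
$\lambda_5=-h_t^4(\mu A_t)^2/(32\pi^2M_{\rm SUSY}^4)$ \cite{PW}. Keeping only
this term and the tree-level Yukawa couplings, one has
$m_3^2-m_2^2=|\lambda_5|v^2$ and $|\sin2\theta|=|\sin2\Phi_{\rm CP}|$, where
$\Phi_{\rm CP}=\arg(\mu A_t)$. For $|\mu|=|A_t|=2M_{\rm SUSY}$, as in the second
parameter set of Ref.~\cite{AGK}, the splitting is about 1~GeV at $m=1$~TeV.
This is comparable to the fermionic widths. At $x=1$ and $|\sin2\theta|=1$, the
magnitude of Eq.~(\ref{tt}) is $10\%$ for $m=600$~GeV and $3\%$ for $m=1$~TeV.

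Whether these effects can be seen is a separate question, and we have made no
signal-background analysis. For orientation, Ref.~\cite{CKY} quotes 14~TeV
cross-sections, for positive charge and $w=1$, of 36.5~fb at neutral and charged
masses of 166 and 182~GeV, and of 5.4~fb at 250 and 261~GeV. It finds
electroweak corrections of at most a few percent for its MSSM parameter sets,
far below the factor of two in Eq.~(\ref{main}). The masses of Scenario~B
probably call for a higher energy collider. The triangle test (\ref{area}) needs
a precise check of $\sum_ic_i=1$, which is demanding near alignment.

Three further cautions apply. The bounds on $\sum_Ew_i$ and $R_{\rm even}$
require the $H^\pm$ peak to be a single state, although the equality in
Eq.~(\ref{over}) does not. Non-resonant contributions, and any feed-down from
heavier particles, must be subtracted. Finally, a pseudoscalar can decay to
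transversely polarized $VV$ through loops. If such decays could matter, one
should count only longitudinal pairs as even.

In summary, we have determined exactly which sets of Drell-Yan Higgs rates are
compatible with CP conservation for any number of doublets and singlets. The
neutral channels offer nothing beyond selection rules, while the $H^\pm H_i$
channels add inequalities. With them, the three-channel signal of
Ref.~\cite{AGK} establishes CP violation without assuming the MSSM. When the two
extra neutral states overlap, the same CP violation appears as a charge
asymmetry of up to $50\%$ in Eq.~(\ref{asym}), or as a rate of up to twice the
CP conserving maximum. Neither effect requires observable $VH_2$ or $VH_3$
production.

\end{document}
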